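\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{notat}{Notations and Conventions}
\numberwithin{equation}{section}

\newcommand{\cm}{Cohen-Macaulay}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
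\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Depth of multiplicative invariants]{On the depth of multiplicative and $p$-adic multiplicative invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{13A50, 13C14, 13C15, 13D45, 20C20}
\keywords{multiplicative invariants, depth, local cohomology, Cohen-Macaulay ring, $p$-adic lattice, ordinary abelian variety, Sylow subgroup}

\begin{abstract}
We determine the depth of the multiplicative invariants of an arbitrary finite group in characteristic $p$. The result holds for $p$-adic lattices, and hence for quotients of ordinary abelian varieties as well as tori. For cyclic Sylow subgroups it becomes a closed formula. For $p\ge5$ and any finite group, we show that the {\cm} property is equivalent to a rank inequality for the $p$-elements with maximal fixed space.
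\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite group of automorphisms of a lattice $A\cong\bbZ^n$ and let $k$ be a field of characteristic $p>0$. We ask how far the invariant algebra $k[A]^G$ is from being {\cm}. Lorenz and Pathak \cite{LP} treated groups that have a cyclic Sylow $p$-subgroup $P$ and a non-trivial $p$-quotient. For these, they proved that $k[A]^G$ is {\cm} exactly when $P$ is generated by a bireflection. We remove both hypotheses on $G$, compute the depth itself, and allow more general actions.

Lorenz \cite{L} later obtained necessary conditions for arbitrary $G$ and showed that the {\cm} property depends only on $A\otimes\bbQ$. For linear actions, the depth was found by Ellingsrud and Skjelbred \cite{ES} for cyclic $p$-groups, and by Kemper \cite{K} for permutation groups with $|P|=p$. The use of real orbit spaces to study permutation invariants goes back to Garsia and Stanton \cite{GS} and Reiner. Blum-Smith and Marques \cite{BM} combined it with a theorem of Lange \cite{La} to find the permutation groups whose invariants are {\cm} in all characteristics simultaneously.

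We work with a finite group $G$ of automorphisms of a $p$-adic lattice $\Lambda\cong\bbZ_p^n$, acting on the completed group algebra $S=k[[\Lambda]]$. For $\Lambda=A\otimes\bbZ_p$, the rings $S^G$ and $k[A]^G$ have the same depth. General $\Lambda$ account for the singularities of finite quotients of ordinary abelian varieties. Here there need be no real representation of $G$ to work with, and its role is taken over by an endotrivial complex in the sense of Miller \cite{M1}, \cite{M2}.

The article is organized as follows. Section~\ref{S:spheres} collects the necessary facts on these complexes. In Section~\ref{S:local} we attach a finite complex to $\Lambda$ and show that it computes the local cohomology of $S^G$, for all $G$ and $p$ (Theorem~\ref{T:depth}). Section~\ref{S:global} applies this to tori and abelian varieties.

The remaining results involve one number. For a $p$-element $g\ne1$, let $e(g)$ count the automorphisms of $\gen g$ of order prime to $p$ that are induced by elements of $G$ fixing $\Lambda^g$ pointwise. If $P$ is cyclic, then
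$$
\depth S^G=\min\{\,n,\ \rank\Lambda^g+2e(g)\mid 1\ne g\in P\,\}
$$
(Theorem~\ref{T:cyclic}). Under the hypotheses of Lorenz and Pathak all $e(g)$ equal $1$, and their theorem follows. Call a $p$-element $g\neq1$ \emph{minimal} if no non-trivial $p$-element has a strictly larger fixed lattice. Sections~\ref{S:minimal} and~\ref{S:cm} prove the following (Theorem~\ref{T:cm}).
\begin{quote}
\emph{Let $p\ge5$ and let $G$ be arbitrary. Then $S^G$ is {\cm} if and only if $\rank(g-1)\le 2e(g)$ for every minimal $g\in G$.}
\end{quote}
The proof uses no classification of simple groups or of linear groups. This last criterion is false for $p=2$, and its sufficiency for $p=3$ is left open. At these two primes, our answer for non-cyclic $P$ is the homological one of Theorem~\ref{T:depth}.

\begin{notat}
The letter $P$ always denotes a Sylow $p$-subgroup of the finite group $G$. From Section~\ref{S:local} on, $G\le\GL(\Lambda)$ and $V=\Lambda\otimes\bbQ_p$. For $Q\le G$, we put $d(Q)=\dim V^Q$ and call the $Q$-stable complement $[V,Q]$ of $V^Q$ the \emph{support} of $Q$. We write $I_Q$ for the pointwise stabilizer of $V^Q$ in $G$; it has the same fixed space and support as $Q$. An element $g$ may stand for $\gen g$ in these symbols. Thus $e(g)$ is the $p'$-part of $[N_{I_g}(\gen g):C_{I_g}(g)]$, a divisor of $p-1$. The depth of an affine algebra is the least depth of its localizations at maximal ideals. Relative trace maps are denoted by $\tr$, and traces of operators by $\Tr$.
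\end{notat}

\section{Sphere complexes}\label{S:spheres}

\subsection{}\label{SS:perm}
A \emph{$p$-permutation module} is a direct summand of a permutation $kG$-module, possibly of infinite dimension. Put $Z=\bigoplus_{H\le G}k[G/H]$ and $\cE=\End_G(Z)$. The functors $\Hom_G(Z,\,.\,)$ and $.\otimes_{\cE}Z$ commute with direct limits, and they give an equivalence between $p$-permutation modules and projective $\cE$-modules. As $\cE$ is finite-dimensional, its flat modules are projective, and its projective modules are direct sums of indecomposable summands of $\cE$ \cite{Ba}.

Hence direct limits of $p$-permutation modules are $p$-permutation modules. Moreover, each such module $X$ is a finite sum $\bigoplus X_i\otimes W_i$, where the $X_i$ are finite-dimensional and $G$ acts trivially on the $W_i$. It follows that the class is closed under tensor products and duals, and that $X\to X^{**}$ splits.

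For a $p$-subgroup $Q$, the \emph{Brauer quotient} of $X$ is the $N_G(Q)$-module
$$
X(Q)=X^Q\Big/\sum_{Q'<Q}\tr_{Q/Q'}(X^{Q'})\ .
$$
One has $k[T](Q)=k[T^Q]$ for a $G$-set $T$. The Brauer quotient commutes with direct limits. On $p$-permutation modules it also commutes with tensor products and duals: this is standard in finite dimension \cite{Br}, and the above decomposition extends it.

\subsection{Splitting}
In finite dimension, the following lemma is due to Bouc \cite{Bo}.

\begin{lem}\label{L:split}
Let $f\colon X\to Y$ be a map of $p$-permutation modules. If $f(Q)$ is surjective (injective) for all $p$-subgroups $Q$, then $f$ is split surjective (split injective).
\end{lem}

\begin{proof}
In the surjective case, $Y^Q=f(X^Q)+\sum_{Q'<Q}\tr_{Q/Q'}(Y^{Q'})$, so $Y^Q=f(X^Q)$ by induction on $|Q|$. Taking the trace from a Sylow subgroup gives $Y^H=f(X^H)$ for all $H\le G$. Hence $\Hom_G(Y,f)$ is onto and $f$ splits. In the injective case, this applies to $f^*$. Thus $X\to X^{**}\to Y^{**}$ is split injective, and this map factors through $f$.
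\end{proof}

\subsection{Spheres}\label{SS:spheres}
A \emph{sphere} for $G$ is a bounded cochain complex $C$ of $p$-permutation modules such that $H^*(C(Q))$ has total dimension $1$ for every $p$-subgroup $Q$. The degree of this cohomology, as a function of $Q$, is the \emph{dimension function} of $C$. The group $N_G(Q)$ acts on $H^*(C(Q))$ by a character $o_Q$. We call $C$ \emph{finite} if $\dim_kC<\infty$. Finite spheres are the endotrivial complexes of \cite{M1}, where the next lemma is proved for them.

\begin{lem}\label{L:unique}
Let $C$ and $C'$ be spheres with the same dimension function, with $C'$ finite. Then $C$ is homotopy equivalent to $C'\otimes\chi$ for a linear character $\chi$ of $G$. Every endomorphism of $C'$ is homotopic to a scalar.
\end{lem}

\begin{proof}
All Brauer quotients of $D=C\otimes C'^*$ have cohomology in degree $0$ only. By Lemma~\ref{L:split}, the last differential of $D$ splits if it ends in positive degree, and the first one splits if it starts in negative degree. Removing contractible summands, we reduce $D$ to a single module $\chi$ in degree $0$, necessarily of dimension $1$. In particular $C'\otimes C'^*\simeq k$, whence $C\simeq D\otimes C'\simeq\chi\otimes C'$. The endomorphisms of $C'$ modulo homotopy form $H^0((C'\otimes C'^*)^G)=k$.
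\end{proof}

For example, let $U$ be a real representation of $G$. Let $C_U$ be the reduced cochain complex of the one-point compactification of $U$, for some finite $G$-CW structure. Then $C_U(Q)=C_{U^Q}$. So $C_U$ is a finite sphere with dimension function $\dim U^Q$ and with $o_Q=\det U^Q$, and
\begin{equation}\label{E:real}
H^i(C_U^H)=H^i_c(U/H;k)\qquad(H\le G)\ .
\end{equation}

\subsection{Stable elements}
Given a sphere $C$, we put
$$
M^i(H)=H^i(C^H)\qquad(H\le G)\ .
$$
These spaces have restriction, conjugation and trace maps obeying the same rules as in group cohomology. Thus restriction to a subgroup of index prime to $p$ is injective, and $M^i(G)$ is the space of stable elements in $M^i(P)$; cf.~\cite[III.10]{Brown}. Recall that a $p$-subgroup $Q$ is \emph{radical} if it is the largest normal $p$-subgroup of $N_G(Q)$.

\begin{lem}\label{L:stable}
A class $\xi\in M^i(P)$ lies in $M^i(G)$ provided that $\xi$ is fixed by $N_G(P)$ and that, for each radical subgroup $Q\le P$, the class $\xi|_Q$ is fixed by the $p$-elements of $N_G(Q)$.
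\end{lem}

\begin{proof}
Suppose $g$ conjugates a subgroup $T\le P$ into $P$. By Alperin's fusion theorem \cite{Al}, $g=g_0g_s\cdots g_1$, where $g_0\in N_G(P)$ and each other $g_j$ is a $p$-element normalizing a tame Sylow intersection $Q_j\le P$ that contains ${}^{g_{j-1}\cdots g_1}T$. Tame intersections are radical. Hence $g(\xi|_T)=\xi|_{{}^gT}$.
\end{proof}

\begin{lem}\label{L:rigid}
Let $C$ and $C'$ be finite spheres for groups $G$ and $G'$ having a common $p$-subgroup $Q$, and let $f\colon C\to C'$ be a homotopy equivalence over $kQ$. Suppose $g\in N_G(Q)$ and $g'\in N_{G'}(Q)$ induce the same automorphism of $Q$ and satisfy $o_Q(g)=o'_Q(g')$. Then $fg=g'f$ on $M^*(Q)$. The condition on $o_Q$ is automatic if $g$ and $g'$ are $p$-elements.
\end{lem}

\begin{proof}
The map $g'^{-1}fg$ is $Q$-linear, and so it is homotopic to $af$ for some $a\in k$ by Lemma~\ref{L:unique}. Its effect on $H^*(C(Q))$ shows that $a=1$. Finally, $k^*$ has no $p$-torsion.
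\end{proof}

If $P$ is abelian, then the $p$-elements of $N_G(Q)$ centralize $Q$. For finite $C$, the two lemmas therefore give an analogue of a theorem of Swan \cite{Sw}:
\begin{equation}\label{E:swan}
M^*(G)=M^*(N_G(P))\qquad\text{if $P$ is abelian.}
\end{equation}

\section{Local cohomology}\label{S:local}

\subsection{}
Let $S=k[[\Lambda]]=\varprojlim k[\Lambda/p^m\Lambda]$, and write $t^\lambda\in S$ for the element given by $\lambda\in\Lambda$. If $t_1,\dots,t_n$ correspond to a basis of $\Lambda$, then $S=k[[t_1-1,\dots,t_n-1]]$. The ring $S^G$ is complete local of dimension $n$, and $S$ is finite over it. Let $L$ be the \v Cech complex of $S$ with respect to a system of parameters of $S^G$. Its terms are sums of localizations $S_f$ with $f\in S^G$, and
$$
H^i(L^G)=H^i_{\fm}(S^G)\ ,
$$
the local cohomology at the maximal ideal.

Let $\cF$ be the algebra of locally constant functions $\Lambda\to k$. Then $S=\cF^*$, so $S$ is an $\cF$-module. The characteristic function $\eps_{\lambda+p^m\Lambda}$ of a coset acts as the projection onto the corresponding summand in
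$$
S=\bigoplus_{\lambda\in\Lambda/p^m\Lambda}t^\lambda\, k[[p^m\Lambda]]\ .
$$
(Truncations of this kind are used in \cite{L}.) Such a projection $\eps$ is linear over $k[[p^m\Lambda]]$, which contains all $p^m$-th powers. Hence the rule $\eps(s/f^j)=\eps(s)/f^j$, for $j$ divisible by $p^m$, makes $L$ a complex of $\cF$-modules, compatibly with the action of $G$. We localize at the origin of $\Lambda$:
$$
C=\varinjlim_m\ \eps_{p^m\Lambda}L\ ,
$$
where each transition map is multiplication by the next idempotent.

\subsection{The sphere of a lattice}

\begin{prop}\label{P:sphere}
The complex $C$ is a sphere with dimension function $d$, and $o_Q$ is the reduction of $(\det V^Q)^{-1}$ modulo $p$. Moreover, $C$ is homotopy equivalent to a finite sphere.
\end{prop}

\begin{proof}
The module $\cF$ is a direct limit of permutation modules. By Section~\ref{SS:perm}, it follows successively that $\cF$, $S$, the $S_f$ and the terms of $C$ are $p$-permutation modules.

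Since $\Lambda^Q=\varprojlim(\Lambda/p^m\Lambda)^Q$, restriction identifies $\cF(Q)$ with the locally constant functions on $\Lambda^Q$. Dually, the ring map $k[[\Lambda^Q]]\to S^Q\to S(Q)$ is bijective. The chosen parameters generate an ideal primary to the maximal ideal in this quotient of $S^Q$. Therefore $L(Q)$ is a \v Cech complex computing the local cohomology of $k[[\Lambda^Q]]$, and $\eps_{p^m\Lambda}$ acts on it as $\eps_{p^m\Lambda^Q}$. Replacing $\Lambda$ by $\Lambda^Q$, we need only compute $H^*(C)$.

The local cohomology of $S$ is concentrated in degree $n$, where it consists of the fractions
$$
\Big[\,s\Big/\prod_j(t_j^{p^m}-1)\Big]\ ,\qquad s\in k[\Lambda/p^m\Lambda]\ .
$$
View the coefficients of $s$ as a function on $\Lambda$. Passing from $m$ to $m+1$ multiplies $s$ by the sum of the elements of $p^m\Lambda/p^{m+1}\Lambda$ in the group algebra, and this leaves the function unchanged. Thus $H^n(L)\cong\cF$ as $\cF$-modules. Hence $H^*(C)=H^n(C)$ is one-dimensional, spanned by the image of $[1/\prod_j(t_j-1)]$. This fraction generates the socle of $H^n(L)$, on which an automorphism acts by the inverse of its determinant on the cotangent space $\Lambda\otimes k$. This proves the first assertion.

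Next we find a real representation $U$ of $P$ with $\dim U^Q=d(Q)$ for all $Q\le P$. The cyclotomic polynomials of $p$-power order are irreducible over $\bbQ_p$. So the character of $V|_P$ is a sum of full Galois orbits of irreducible characters $\psi$. Galois conjugates have fixed spaces of equal dimension, so an orbit of even length may be replaced by a multiple of $\psi+\bar\psi$. An orbit of odd length consists of one rational character $\psi$. The corresponding simple component of $\bbQ P$ splits at all finite primes other than $p$. By Hasse reciprocity, its indices at $p$ and $\infty$ agree, and so the $\psi$-isotypic part of $V|_P$ can be realized over $\bbR$. This produces $U$.

By Lemma~\ref{L:unique}, $C|_P\simeq C_U$. So $C$ is a summand of $\Ind_P^GC_U$ up to homotopy. The last assertion follows because summands of perfect complexes of $\cE$-modules are perfect.
\end{proof}

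From now on, $M^i(H)$ refers to this sphere, which we may take to be finite. By Lemma~\ref{L:unique}, it is characterized up to homotopy by $d$ and $\det V$. In particular, it depends only on $V$. For the same reason, the sphere of a product $G_1\times G_2$ acting on $V_1\oplus V_2$ is the tensor product of the spheres of the factors.

\subsection{Depth formula}
The following result resembles Hochster's formula for Stanley-Reisner rings.

\begin{thm}\label{T:depth}
The localization of the $\cF^G$-module $H^i_{\fm}(S^G)$ at the orbit of $\lambda\in\Lambda$ is $M^i(G_\lambda)$, where $G_\lambda$ is the isotropy group. Moreover, $H^i_{\fm}(S^G)\neq0$ if and only if $M^i(I_Q)\ne0$ for some $Q\le P$. Thus
$$
\depth S^G=\min\{\,i\mid M^i(I_Q)\ne0\text{ for some }Q\le P\,\}\ .
$$
\end{thm}

\begin{proof}
The algebra $\cF^G$ consists of the locally constant functions on the profinite set $\Lambda/G$, and its maximal ideals are the orbits. The localization of $L^G$ at $G\lambda$ is $\varinjlim(\eps_{G\lambda+p^m\Lambda}L)^G$. For large $m$, the points of $G\lambda$ are distinct modulo $p^m\Lambda$, and so $\eps_{G\lambda+p^m\Lambda}L$ is induced from the $G_\lambda$-complex $\eps_{\lambda+p^m\Lambda}L$. Multiplication by the $G_\lambda$-invariant unit $t^{-\lambda}$ carries the latter onto $\eps_{p^m\Lambda}L$, compatibly with the transition maps. The localization is therefore $C^{G_\lambda}$. This proves the first assertion. It follows that $H^i_{\fm}(S^G)\neq0$ exactly if some $M^i(G_\lambda)\ne0$.

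Each $I_Q$ is the isotropy group of a general element of $\Lambda^Q$. Conversely, if $Q$ is a Sylow subgroup of $G_\lambda$, then $Q\le I_Q\le G_\lambda$, and so $M^i(G_\lambda)$ embeds in $M^i(I_Q)$. Conjugating $Q$ into $P$ finishes the proof.
\end{proof}

\section{Tori and abelian varieties}\label{S:global}

\subsection{Multiplicative actions}

\begin{prop}\label{P:torus}
Let $G\le\GL(A)$ with $A\cong\bbZ^n$, and put $\Lambda=A\otimes\bbZ_p$. Then $\depth k[A]^G=\depth S^G$. This number is the least $i$ such that $H^i_c((A\otimes\bbR)/I_Q;k)\ne0$ for some $Q\le P$.
\end{prop}

\begin{proof}
Lemma~\ref{L:unique} gives $C\simeq C_{A\otimes\bbR}$. So the formula for $\depth S^G$ follows from \eqref{E:real} and Theorem~\ref{T:depth}. Neither depth changes under algebraic extension of $k$, and we take $k$ algebraically closed.

Let $x\colon A\to k^*$ be a point of the torus, with stabilizer $G_x$. Translation by $x$ commutes with $G_x$, and the completion of $k[A]$ at the identity is $S$. Hence the completion of $k[A]^G$ at the image of $x$ is $S^{G_x}$.

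If $Q\le G_x$ is a $p$-subgroup, then $x$ is trivial on $[A,Q]=\sum_{g\in Q}(g-1)A$. The torsion of $A/[A,Q]$ is a $p$-group. So $x$ is even trivial on $A\cap[V,Q]$, which contains $[A,I_Q]$. Thus $I_Q\le G_x$. Theorem~\ref{T:depth} now gives $\depth S^{G_x}\ge\depth S^G$, with equality for $x=1$.
\end{proof}

\subsection{Ordinary abelian varieties}
Let $X$ be a torus or an ordinary abelian variety of dimension $n$ over $k=\bar k$. Let $G$ be any finite group of automorphisms of the variety $X$. If we take $x\in X(k)$ as the origin, then $G_x$ acts by group automorphisms. The formal group $\widehat X$ is isomorphic to $\widehat{\mathbb G}_m^n$. Hence $\widehat{\mathcal O}_{X,x}=k[[\Lambda]]$, where $\Lambda=\Hom(\widehat X,\widehat{\mathbb G}_m)$ is a faithful $\bbZ_pG_x$-lattice of rank $n$. The completed local ring of $X/G$ at the image of $x$ is $k[[\Lambda]]^{G_x}$. Thus Theorem~\ref{T:depth}, and Theorems~\ref{T:cyclic} and~\ref{T:cm} below, apply to each closed point of $X/G$.

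\section{Cyclic Sylow subgroups}\label{S:cyclic}

\subsection{An explicit sphere}

\begin{prop}\label{P:cyclic}
Let $g\neq1$ be a $p$-element such that $I_g$ has cyclic Sylow $p$-subgroups. Then $M^i(I_g)\cong k$ if $d(g)+2\le i\le n$ and $e(g)$ divides $\lfloor(i-d(g))/2\rfloor$. Otherwise, $M^i(I_g)=0$.
\end{prop}

\begin{proof}
Let $Q\ni g$ be a Sylow subgroup of $I_g$, with subgroups $1=Q_0<\dots<Q_a=Q$. Put $d_j=d(Q_j)$; so $d_0=n$ and $d_a=d(g)$. By \eqref{E:swan}, we may replace $I_g$ by $N=N_{I_g}(Q)=Q\rtimes K$, where $K$ is a $p'$-group.

Let $J$ be the radical of $kQ$ and $\omega$ the character of $N$ on $J/J^2$. Since $N$ controls fusion in $Q$, the order of $\omega$ is $e(g)$. Choose a $K$-eigenvector $\pi\in J\setminus J^2$. The space $V^{Q_{j-1}}/V^{Q_j}$ is a sum of faithful simple $\bbQ_p[Q/Q_{j-1}]$-modules. Hence $d_{j-1}-d_j$ is even unless $|Q/Q_{j-1}|=2$. Note that $\omega=1$ for $p=2$.

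Define a chain complex $D$ of $kN$-modules by $D_{d_a}=k$ and
$$
D_i=k[Q/Q_{j-1}]\otimes\omega^{\lfloor(i-d_a)/2\rfloor}\qquad(d_j<i\le d_{j-1})\ ,
$$
with $K$ acting on the first factor by conjugation. If $i-d_j$ is even, let $\partial_i\colon D_i\to D_{i-1}$ be multiplication by $\pi$. If $i-d_j$ is odd, let $\partial_i$ send each group element to the sum of the group elements in $D_{i-1}$. These maps are $N$-linear.

The kernel of a map of the first kind is the socle. The kernel of a map of the second kind is the augmentation ideal, which equals the socle when $|Q/Q_{j-1}|=2$. So $D$ is exact below degree $n$, and its cycles in each degree $d_j$ have dimension $1$. Now $D(Q_j)$ is the part of $D$ in degrees $\le d_j$. Therefore $D^*$ is a sphere with dimension function $d$. As $o_Q$ is trivial on $N$ for both $D^*$ and $C$, Lemma~\ref{L:unique} gives $C|_N\simeq D^*$.

Finally, $\Hom_N(D_i,k)$ is $k$ or $0$ according as the twisting character of $D_i$ is trivial or not. The map $\partial_{d_a+1}$ induces an isomorphism on these spaces. All other $\partial_i$ have image in $JD_{i-1}$ and induce zero. The proposition follows.
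\end{proof}

\subsection{The depth}

\begin{thm}\label{T:cyclic}
Assume that $P\neq1$ is cyclic. Then
$$
\depth S^G=\min\{\,n,\ d(g)+2e(g)\mid1\ne g\in P\,\}\ .
$$
More precisely, for $i<n$ one has $H^i_{\fm}(S^G)\ne0$ if and only if $\lfloor(i-d(g))/2\rfloor$ is a positive multiple of $e(g)$ for some $1\neq g\in P$. The ring $S^G$ is {\cm} if and only if a generator $g$ of $P$ satisfies $\rank(g-1)\le2e(g)$, and this forces $|P|=p$ or $|P|=4$.
\end{thm}

\begin{proof}
The first two assertions follow from Theorem~\ref{T:depth} and Proposition~\ref{P:cyclic}, the trivial subgroup contributing degree $n$. So the inequality is necessary for the {\cm} property. If it holds, then $\varphi(|P|)\le\rank(g-1)\le2(p-1)$, whence $|P|\in\{p,4\}$. In either case it passes to all non-trivial powers of $g$, and the depth is $n$.
\end{proof}

If $G$ has a non-trivial $p$-quotient, then $N_G(P)$ centralizes the cyclic group $P$, and all $e(g)$ equal $1$. The depth is then $\min\{n,d(P)+2\}$. By Proposition~\ref{P:torus}, this contains the theorem of \cite{LP}.

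\subsection{Example: A metacyclic group}
The minimum need not occur at a generator of $P$. Let $p\ge5$, and let $G=\bbZ/p^2\rtimes\bbZ/(p-1)$ act on $A=\bbZ[\zeta_p]\oplus\bbZ[\zeta_{p^2}]$. Here a generator $g$ of $P$ multiplies by $(\zeta_p,\zeta_{p^2})$, and the complement acts by Galois automorphisms. Then $d(g)=0$ and $e(g)=p-1$, while $d(g^p)=p-1$ and $e(g^p)=1$. So $k[A]^G$ has depth $p+1$, which is less than $2p-2$.

\section{Minimal $p$-elements}\label{S:minimal}

\subsection{}
In this section, we assume that $p\ge5$ and that
\begin{equation}\label{E:min}
\rank(g-1)\le2e(g)\qquad\text{for every minimal $g\in G$.}
\end{equation}
Our aim is to show that $G$ is $p$-locally close to a product of symmetric groups. Condition \eqref{E:min} passes to each $I_Q$, since a minimal element of $I_Q$ is minimal in $G$ and has the same group $I_g$ in both.

An element of order $p^2$ has rank at least $p(p-1)$. So a minimal $g$ has order $p$, and $\rank(g-1)=c(p-1)$ with $c\in\{1,2\}$. We call $c$ the \emph{weight} of $g$ and $\gen g$ an \emph{atom}. By \eqref{E:min}, $I_g$ induces all automorphisms of $\gen g$ if $c=2$, and at least their squares if $c=1$. A Sylow subgroup of $I_g$ acts freely on $[V,g]\setminus0$. Hence it is cyclic and generated by a minimal element, so it has order $p$.

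Call $Q,Q'\le G$ \emph{disjoint} if each acts trivially on the support of the other. Then $I_Q$ and $I_{Q'}$ are disjoint as well, and they commute. If $Q$ and $Q'$ commute, one of the two conditions implies the other. The supports of pairwise disjoint subgroups are linearly independent.

\subsection{Atoms}
Let $\Sigma=\{E_1,\dots,E_m\}$ be the set of atoms in $P$, let $E$ be the group they generate, and put $N=N_G(E)$. By Sylow's theorem, no $p$-subgroup of $G$ contains more than $m$ atoms.

\begin{lem}\label{L:atoms}
\begin{enumerate}
\item[(a)] A $p$-element $x$ that normalizes an atom $\gen g$ acts on $[V,g]$ as a power of $g$.
\item[(b)] Distinct atoms in a $p$-subgroup are disjoint. In particular, $E=E_1\times\dots\times E_m$.
\item[(c)] A $p$-element that normalizes every $E_i$ belongs to $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The group $B=\gen{g,x}$ is abelian. Each simple $\bbQ_pB$-summand of $[V,g]$ has dimension $p-1$, and $x$ acts on it as $g^a$ for some $a\in\bbF_p$. We may assume that $g$ has weight $2$; we must show that the two exponents $a$ agree.

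The group $B$ is a Sylow subgroup of $L=N_{I_g}(\gen g)B$, and it lies in the normal subgroup $C_L(g)$. By the Frattini argument, some $w\in N_L(B)$ satisfies ${}^wg=g^t$ with $t$ a primitive root. Since $w$ acts trivially on the abelian quotient $L/N_{I_g}(\gen g)\cong B/\gen g$, we have ${}^wx=xg^s$ for some $s$. So the set of exponents is stable under $a\mapsto ta-s$. This map has one fixed point and one orbit of length $p-1>2$. Hence there is only one exponent.

(b) Over $\overline{\bbQ}_p$, each non-trivial irreducible constituent $W$ of the given $p$-subgroup is monomial, and it has at least $p-1$ Galois conjugates in $V$. A $p$-element that is not diagonal in a monomial basis of $W$ has rank at least $p-1$ on $W$. Its rank on $V$ is then at least $(p-1)^2>2(p-1)$. So all atoms in the subgroup are diagonal on each $W$, and they commute.

Let $\gen g$ and $\gen h$ be two of them. By (a), $h$ acts on $[V,g]$ as some $g^a$. If $a=0$, they are disjoint. Otherwise $V^h\subseteq V^g$, and $hg^{-a}$ fixes $V^h\oplus[V,g]$. Minimality of $h$ then gives $h=g^a$.

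(c) By (a), we may multiply the given element $x$ by an element of $E$ so that it becomes disjoint from $E$. If $x\ne1$, then $I_x$ contains an atom. Together with $E$, this atom generates a $p$-group with more than $m$ atoms, which is impossible.
\end{proof}

\subsection{Factorizations}
A \emph{factorization} of $x\in G$ is an expression $x=h_1\cdots h_s$ with pairwise disjoint minimal elements $h_i$. Then $h_i\in I_x$ and $[V,x]=\bigoplus[V,h_i]$.

\begin{lem}\label{L:factor}
Let $x$ have order $p$ and let $B$ be a $p$-subgroup centralizing $x$. Then $x$ has a factorization whose factors are permuted by $B$.
\end{lem}

\begin{proof}
Let $T$ be a Sylow subgroup of $I_xB$ containing $\gen{x,B}$. Then $T$ permutes the atoms in the Sylow subgroup $T\cap I_x$ of $I_x$. Their supports are independent subspaces of $[V,x]$, where $x$ has no non-zero fixed vector. So $x$ normalizes each of these atoms. By Lemma~\ref{L:atoms}(c) for $I_x$, it lies in their direct product. Its non-trivial components are the required factors.
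\end{proof}

The integrality argument in the next proof is in the spirit of Blichfeldt's work on elements with two eigenvalues.

\begin{lem}\label{L:pair}
Let $x$ have order $p$. Let $z=g_1\cdots g_p$ be a factorization whose factors have weight $c$ and are permuted cyclically by $x$. Suppose $z$ permutes the factors in a factorization $x=h_1\cdots h_s$. Then $z$ moves exactly $p$ of the $h_i$, these have weight $c$, and the others are disjoint from $z$.
\end{lem}

\begin{proof}
Suppose that $z$ fixes a factor of weight $c'$ but is not disjoint from it. By Lemma~\ref{L:atoms}(a), $z$ agrees on the support of this factor with a power $h\neq1$ of the factor. Let $\zeta$ be a primitive $p$-th root of unity and $W$ the $\zeta$-eigenspace of $z$. On $W$ we have
$$
g_j-1=(\zeta-1)\pi_j\ ,\qquad h-1=(\zeta-1)\pi\ ,
$$
with projections $\pi_j$ and $\pi$ such that $\sum\pi_j=1$ and $\rank\pi=c'$. Since $x$ permutes the $\pi_j$ cyclically and commutes with $\pi$, we get $\Tr(\pi_1\pi)=c'/p$. Thus
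$$
\Tr_W\big((g_1-1)(h-1)\big)=(\zeta-1)^2c'/p\ .
$$
The left side is an algebraic integer, whereas the right side has $p$-adic valuation $\frac2{p-1}-1<0$. This contradiction proves the last assertion.

Now compute $\dim([V,x]\cap[V,z])$ in two ways. The action of $x$ on $[V,z]$ gives $c(p-1)^2$. The action of $z$ on $[V,x]$ gives a summand $c'(p-1)^2$ for each non-trivial orbit of factors of weight $c'$. So it remains to exclude the case where $c=2$ and there are two orbits of weight $1$.

In that case let $z'$ be the product over one of these orbits. By Lemma~\ref{L:factor}, $z$ has a factorization permuted by $z'$. The same dimension count, with $(z,z')$ in place of $(x,z)$, shows that it has a factor of weight $1$. But a Sylow subgroup of $I_z$ containing the $g_j$ has no further atoms, since their supports fill $[V,z]$. So all atoms of $I_z$ have weight $2$, a contradiction.
\end{proof}

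\begin{lem}\label{L:orbits}
Let $x\in N$ have order $p$ and be disjoint from each $E_i$ that it normalizes. Let $\Sigma_1,\dots,\Sigma_t$ be its non-trivial orbits on $\Sigma$, and let $1\neq z_l\in\prod_{E_i\in\Sigma_l}E_i$ commute with $x$. In any factorization of $x$ that is permuted by $z_1,\dots,z_t$, each factor is moved by exactly one $z_l$. The product $x_l$ of the $p$ factors moved by $z_l$ lies in $N$ and induces the $p$-cycle $x|_{\Sigma_l}$ on $\Sigma$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:pair}, a factor fixed by all $z_l$ would be disjoint from $E$. This would give a $p$-group with $m+1$ atoms.

Suppose that $z_1$ and $z_2$ both move the factor $h$, and take $0\ne v\in[V,h]$. Since $z_1$ and $z_2$ are disjoint, $v+z_1z_2v=z_1v+z_2v$. Comparing components in the supports of the factors gives $z_1z_2v=-v$. This is impossible, as $p$ is odd.

Finally, by Lemma~\ref{L:pair}, $x_l$ is disjoint from the $E_i$ outside $\Sigma_l$, and $xx_l^{-1}$ is disjoint from those in $\Sigma_l$. This proves the last assertion.
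\end{proof}

\subsection{A permutation representation}\label{SS:omega}
Let $N_i$ be the stabilizer of $E_i$ in $N$. By Lemma~\ref{L:atoms}(a), the image of $N_i$ in $\GL([V,E_i])$ has $E_i$ as a normal Sylow subgroup. So $N_i$ acts on the set $\Omega_i$ of the $p$ cosets of a complement. Make this choice for one atom in each $N$-orbit and induce to $N$. We obtain an action
$$
\theta\colon N\to\Sym\Omega\ ,\qquad\Omega=\Omega_1\sqcup\dots\sqcup\Omega_m\ .
$$
The action of $N_i$ on $\Omega_i$ factors through its action on $[V,E_i]$, and $\theta(E_i)$ is generated by a $p$-cycle on $\Omega_i$. Let $\overline N$ be the image of $N$ in $\Sym\Sigma$. By Lemma~\ref{L:atoms}(c), the kernels of $\theta$ and of $N/E\to\overline N$ are $p'$-groups. We identify $P$ with $\theta(P)$, and we give each point of $\Omega_i$ the weight $c_i$ of $E_i$.

\begin{prop}\label{P:structure}
\begin{enumerate}
\item[(a)] Up to trivial summands, $V|_P$ is the permutation module on $\Omega$, with each orbit repeated according to its weight.
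\item[(b)] $P$ is the direct product of Sylow subgroups of the symmetric groups on its orbits in $\Omega$.
\item[(c)] If $P$ is transitive and $m>p$, then $\overline N\supseteq\Alt\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) says that, for each $p$-element $x\in N$, the number $n-\Tr_V(x)$ is the total weight of the points moved by $x$. The summand $[V,E_i]$ contributes $c_i(p-1)$ to this number if $x$ moves $E_i$. Otherwise it contributes the weight of the points moved in $\Omega_i$. Hence the assertion for $x$ is equivalent with
\begin{equation}\label{E:trace}
\dim V^E-\Tr_{V^E}(x)=\sum_{{}^xE_i\ne E_i}c_i\ .
\end{equation}
Every $p$-subgroup of $\overline N$ lifts to $N/E$, uniquely up to conjugation by the kernel. So both sides depend only on the image $y\in\overline N$ of $x$. By induction on the order $p^a$ of $y$, we prove \eqref{E:trace} and show that $y$ is a product of $p$-cycles belonging to $\overline N$. The case $a=0$ is clear.

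Let $a=1$. After multiplying $x$ by an element of $E$, we may assume that $x$ is disjoint from the $E_i$ it normalizes. Then $x^p$ is a $y$-fixed element of the product of the other $E_i$, which is a free $\bbF_p\gen y$-module. So $x^p$ is a norm, and a further adjustment gives $x^p=1$. By Lemmas~\ref{L:factor} and~\ref{L:orbits}, each cycle of $y$ belongs to $\overline N$. Moreover, by Lemma~\ref{L:pair}, the weights of the factors of $x$ are those of the $E_i$ moved by $x$. Hence $n-\Tr_V(x)=p\sum_{{}^xE_i\ne E_i}c_i$, as required.

Let $a\ge2$. The cycles of $y^{p^{a-1}}$ generate an elementary abelian group $Y\le\overline N$, and $y$ permutes these cycles without fixing any. Lift $Y\gen y$ to $N/E$. By \eqref{E:trace} for the elements of $Y$, the space $[V^E,Y]$ is the direct sum of the supports of these cycles. Each element of $yY$ has trace $0$ on it. So all elements of $yY$ have the same trace on $V^E$, and they also move the same points of $\Sigma$. This coset contains an element of order $p^{a-1}$: for each $p^a$-cycle of $y$, multiply $y$ by the inverse of one cycle of $y^{p^{a-1}}$ lying in it. This completes the induction and proves (a).

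The group generated by the $p$-cycles in $\overline N$ thus contains $P/E$. It is the direct product of its transitive constituents. Each of these is primitive, since a $p$-cycle cannot move a block with more than one point. By Jordan's theorem \cite[Theorem 13.9]{W}, a primitive group containing a $p$-cycle has degree at most $p+2$ or contains the alternating group. This proves (c).

In either case, the constituent contains a Sylow subgroup of the symmetric group. Hence $P/E$ is the product of Sylow subgroups of the symmetric groups on its orbits in $\Sigma$. Since $|E|=p^m$, part (b) follows by comparing orders.
\end{proof}

In particular, subgroups of $P$ that move disjoint subsets of $\Omega$ are disjoint in our sense.

\subsection{Fusion}\label{SS:fusion}
Assume now that $P$ is transitive on $\Omega$. Then $|\Omega|=p^r$, and all points have the same weight $c$. Put
$$
\Gamma=\Alt\Omega\quad\text{if $c=1$,}\qquad\Gamma=\Sym\Omega\quad\text{if $c=2$.}
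$$
So $P$ is a Sylow subgroup of both $G$ and $\Gamma$. We say that a permutation normalizing $Q\le P$ is \emph{realized} on $Q$ if some element of $N_G(Q)$ induces the same automorphism of $Q$. By the Frattini argument, this holds whenever the permutation lies in $\theta(N)$.

Call $Q\le\Sym\Omega$ \emph{basic} if, for some identification $\Omega=\bbF_p^{a_1}\times\dots\times\bbF_p^{a_s}$, it is the iterated wreath product $\bbF_p^{a_1}\wr\dots\wr\bbF_p^{a_s}$ of the translation groups. By Alperin and Fong \cite[Section 2]{AF}, every transitive radical $p$-subgroup of $\Sym\Omega$ is basic, and its normalizer is $Q\rtimes\prod_j\GL_{a_j}(\bbF_p)$, with the linear groups acting on the coordinates. Since $p$ is odd, $\Alt\Omega$ has the same radical subgroups.

\begin{prop}\label{P:fusion}
\begin{enumerate}
\item[(a)] A $p$-element $y\in\Sym\Omega$ that normalizes $E$ and a transitive subgroup $Q\le P$ lies in $\theta(N)$.
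\item[(b)] If $Q\le P$ is basic, then all transvections in the groups $\GL_{a_j}(\bbF_p)$ are realized on $Q$.
\item[(c)] $N_\Gamma(P)\subseteq\theta(N)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Replace $Q$ by $QE$. If $m\le p$, then $Q=P$ and so $y\in P$. Let $m>p$. By Proposition~\ref{P:structure}(c), the image of $Q\gen y$ in $\Sym\Sigma$ lies in $\overline N$. Take a Sylow subgroup containing $Q$ in the preimage of this group in $\theta(N)$. In it we find an element $y_1$ that normalizes $Q$ and acts on $\Sigma$ as $y$ does.

In the monomial group $N_{\Sym\Omega}(E)/E=\bbF_p^*\wr\Sym\Sigma$, the element $y_1^{-1}y$ is diagonal and normalizes the $p$-group $Q/E$. So it centralizes $Q/E$, and it is a scalar by transitivity. As $y$ and $y_1$ are $p$-elements, the scalar is $1$. Hence $y\in y_1E$.

(b) Write $Q=D\wr X$ on $\Omega=D\times\Omega'$, where $D=\bbF_p^{a_1}$. Fix $1\neq z_0\in E$ central in $P$; its cycles generate $E$. Since $z_0$ centralizes $Q$, it is a translation of the coordinate $D$. The transvections with $j\ge2$ therefore commute with $z_0$ and normalize $E$. They are realized by (a).

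For $j=1$, let $D_1\cong D$ be one factor of the base group of $D\wr X$. We claim that each $1\ne u\in D_1$ has a factorization whose factors are permuted regularly by $D_1/\gen u$. Let $z\in D_1\cap E$ be the component of $z_0$ in $D_1$. For $u\in\gen z$, use the cycles of $u$. Otherwise $u$ satisfies the hypothesis of Lemma~\ref{L:orbits}, with $t=p^{a_1-2}$ and $z=z_1\cdots z_t$. By Lemma~\ref{L:factor}, it has a factorization permuted by $\gen{D_1,z_1,\dots,z_t}$. There are $pt$ factors. The element $z$ is transitive on those moved by any one $z_l$, and $D_1$ is transitive on the $z_l$. This proves the claim.

Let $h$ be one of these factors and let $\phi\colon D_1/\gen u\to\bbF_p$ be a homomorphism. The element
$$
\eta=\prod_{v\in D_1/\gen u}({}^vh)^{\phi(v)}\in I_{D_1}
$$
satisfies ${}^v\eta=\eta u^{-\phi(v)}$. So it induces $v\mapsto vu^{\phi(v)}$ on $D_1$, and every transvection arises in this way.

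The stabilizer $X_1$ of $D_1$ in $X$ is disjoint from $D_1$, and hence it commutes with $\eta$. The conjugates ${}^y\eta$ $(y\in X/X_1)$ lie in the pairwise disjoint groups $I_{{}^yD_1}$. Their product centralizes $X$ and induces the same transvection on each factor of the base group, as required.

(c) Write $\Omega=\bbF_p^r$, so that $P$ consists of the maps
$$
\omega_j\mapsto\omega_j+\phi_j(\omega_{j+1},\dots,\omega_r)\qquad(1\le j\le r)
$$
with arbitrary functions $\phi_j$. Then $N_{\Sym\Omega}(P)=P\rtimes T$, where $T=(\bbF_p^*)^r$. An element $(b_1,\dots,b_r)\in T$ is even exactly if $\prod b_j$ is a square. The groups $N_{I_{E_i}}(E_i)$ lie in $N$ and move only points of $\Omega_i$. By \eqref{E:min}, it follows that $(b,1,\dots,1)\in\theta(N)$ whenever $c=2$ or $b$ is a square. It remains to show that $\theta(N)$ contains each element $\tau_j\in T$ with entries $b,b^{-1}$ in positions $j,j+1$ and $1$ elsewhere.

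Let $Q_j\le P$ be the basic subgroup on which $\phi_j$ is independent of $\omega_{j+1}$. Then $\tau_j$ is a product of transvections in the factor $\SL_2(\bbF_p)$ of its normalizer. For $j\ge2$, these lie in $\theta(N)$ by (a).

For $j=1$, part (b) gives $u\in N_G(Q_1)$ acting on $Q_1$ as $\tau_1$. It normalizes $\gen{z_0}$, and hence also $L=C_{I_{z_0}}(z_0)$ and $Q_1L$. We have $P=Q_1E\le Q_1L$, and $P\cap L=E$ by Proposition~\ref{P:structure}(a). By the Frattini argument, some $v\in Lu$ normalizes $P$; in particular $v\in N$. This element acts as $\tau_1$ on $\gen{z_0}$ and on $Q_1L/L\cong P/E$. An element of $T$ acts by $b_1$ on $\gen{z_0}$ and by $(b_2,\dots,b_r)$ on the abelianization $\bbF_p^{r-1}$ of $P/E$. Hence $\theta(v)\in P\tau_1$.
\end{proof}

\section{The {\cm} property}\label{S:cm}

\subsection{The criterion}

\begin{thm}\label{T:cm}
Let $p\ge5$ and let $G$ be any finite subgroup of $\GL(\Lambda)$. Then $k[[\Lambda]]^G$ is {\cm} if and only if $\rank(g-1)\le2e(g)$ for every minimal $p$-element $g\in G$. The same holds for $k[A]^G$ when $G\le\GL(A)$.
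\end{thm}

\begin{proof}
By Proposition~\ref{P:torus}, it suffices to treat $S^G$. Let $g$ be minimal. The Sylow subgroups of $I_g$ act freely on $[V,g]\setminus0$, and so they are cyclic, because $p$ is odd. If $d(g)+2e(g)<n$, then Proposition~\ref{P:cyclic} and Theorem~\ref{T:depth} give $\depth S^G<n$. This proves necessity. Sufficiency follows from Theorem~\ref{T:depth} and the next lemma, applied to each $I_Q$.
\end{proof}

\begin{lem}
Let $p\geq5$. If $G$ satisfies \eqref{E:min} and $V^G=V^P$, then $M^i(G)=0$ for all $i<n$.
\end{lem}

\begin{proof}
We use induction on $|G|$. If $P=1$, then $G=1$ and the assertion is clear.

Suppose that $P$ has several orbits on $\Omega$. By Proposition~\ref{P:structure}, it is the product of corresponding pairwise disjoint subgroups $P_l$. The direct product $\prod I_{P_l}\le G$ contains $P$, and it acts factorwise on $V=V^P\oplus\bigoplus[V,P_l]$. By induction and the K\"unneth formula, $M^i(\prod I_{P_l})=0$ for $i<n$. Since $M^i(G)$ embeds in this space, we are done.

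Now let $P$ be transitive, and let $\Gamma$ be as in Section~\ref{SS:fusion}. Put $U=\bbR^\Omega$ if $c=1$ and $U=\bbC^\Omega$ if $c=2$. In both cases, $U/\Gamma$ is homeomorphic to $U$. In the first case it is the double of a Weyl chamber along its boundary, and in the second the elementary symmetric functions give a homeomorphism. Shift $C_U$ to a sphere $C'$ for $\Gamma$ with cohomology in degree $n$. By \eqref{E:real},
$$
H^i(C'^{\,\Gamma})=0\qquad(i<n)\ .
$$
Proposition~\ref{P:structure}(a) shows that $C$ and $C'$ have the same dimension function on the subgroups of $P$. Lemma~\ref{L:unique} thus provides a homotopy equivalence $f\colon C\to C'$ over $kP$.

Let $\xi\in M^i(G)\subseteq M^i(P)$ with $i<n$. We check the conditions of Lemma~\ref{L:stable} for the class $f(\xi)$ and the group $\Gamma$.

First, $G$ acts trivially on $V^P$ and $\Gamma$ acts trivially on $U^P$. So $o_P$ is trivial for both spheres. By Proposition~\ref{P:fusion}(c) and Lemma~\ref{L:rigid}, $f(\xi)$ is fixed by $N_\Gamma(P)$.

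Next, let $Q\le P$ be radical in $\Gamma$. If $Q$ is intransitive, then $V^Q\ne V^P$ and so $I_Q\neq G$. By induction $M^i(I_Q)=0$, whence $\xi|_Q=0$. If $Q$ is transitive, it is basic. The $p$-elements of $N_\Gamma(Q)$ then lie in the group generated by $Q$ and the transvections. By Proposition~\ref{P:fusion}(b), each transvection is realized by an element of $G$, and hence also by the $p$-part of that element. By Lemma~\ref{L:rigid}, the transvection fixes $f(\xi)|_Q$.

Therefore $f(\xi)\in H^i(C'^{\,\Gamma})=0$, and so $\xi=0$.
\end{proof}

\subsection{The trace ideal}
Theorem~\ref{T:cm} allows the {\cm} property to be tested at the generic points of the locus of wild ramification.

\begin{cor}
Let $p\ge5$, let $k$ be algebraically closed, and put $R=k[A]$. If $R^G$ is {\cm} at the minimal primes over $\tr_{G/1}(R)$, then $R^G$ is {\cm}.
\end{cor}

\begin{proof}
By \cite[Lemma 1.1]{LP}, the trace ideal vanishes exactly at the points of the torus that are fixed by a non-trivial $p$-element. By the proof of Proposition~\ref{P:torus}, the fixed points of such an element $g$ form the subtorus annihilating $A\cap[V,g]$. The maximal ones among these subtori belong to the minimal $g$, and a general point of the subtorus has stabilizer $I_g$. Since the {\cm} locus is open, $S^{I_g}$ is {\cm} for each minimal $g$. Now apply Theorem~\ref{T:cm}, first to the groups $I_g$ and then to $G$.
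\end{proof}

\subsection{The primes $2$ and $3$}
For $p=2$, let $G=\gen g$ act on $\bbZ\oplus\bbZ[i]$, with $g$ multiplying by $(-1,i)$. The only minimal element is the bireflection $g^2$, so \eqref{E:min} holds. Yet the invariants have dimension $3$ and depth $2$, by Theorem~\ref{T:cyclic}. Thus Theorem~\ref{T:cm} does not extend to $p=2$.

For $p=3$, the proof of necessity remains valid. The arguments of Section~\ref{S:minimal} do not, and we have not decided whether \eqref{E:min} is sufficient.

\end{document}
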